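\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lem*}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Completeness of Simple Point Deformations in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Algorithms that reshape a binary image without disturbing its topology usually work one voxel at a time. They change a voxel only if it is a \emph{simple point}, which is a local condition. It is natural to ask whether this rule is complete, that is, whether any two images with the same topology are joined by a sequence of such changes. Rosenfeld, Kong, and Nakamura proved in 1998 that the answer is yes in the plane. In three dimensions, where objects can be knotted and linked, several necessary conditions for two images to be joined are known, but the question has remained open beyond the case of objects with no cavities or tunnels.

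We answer it in every dimension. Two binary images in $\Z^n$ are joined by changes of simple points if and only if their smoothed neighborhoods in $\R^n$ are ambient isotopic, and every isotopy class occurs. The same criterion holds for grayscale images. In particular, every contractible three-dimensional object can be reduced to one voxel. In dimension four, reducibility of all objects bounded by a sphere is equivalent to the smooth Schoenflies conjecture, and from dimension six on, reducibility is undecidable. The proof sweeps a hyperplane across the image to make room, and then follows a smooth isotopy using one special kind of simple point.

\section{Introduction}

In many applications the topology of a shape is known before its geometry is. An organ being segmented from a medical scan may be known to be a ball, and the skeleton of an object should have the same tunnels as the object. The standard way to respect such a constraint is to begin with an image that satisfies it and to add or delete only \emph{simple points}. This rule underlies thinning algorithms~\cite{KR89} and topology-preserving level set methods~\cite{HXP}.

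Much is known about why the rule is safe. We study whether it is too strict. If some shapes with the correct topology could not be reached, every algorithm following the rule would be searching only part of its intended space, and a Markov chain with these moves would fail to be irreducible.

\subsection{Images, simple points, and deformations}

Fix $n\ge 2$. An \emph{image} is a set $A\subseteq\Z^n$ that is finite or has finite complement. The \emph{voxel} at $p\in \Z^n$ is the closed cube $Q_p=p+[0,1]^n$. We write $|A|$ for the union of the voxels at points of $A$, and $K(A)$ for the cubical complex consisting of these voxels and all their faces. For $n=3$, using closed cubes corresponds to $26$-adjacency in $A$ and $6$-adjacency in its complement. The opposite convention is covered by taking complements, which is why we allow cofinite images.

If a cell $\sigma$ of a complex is properly contained in exactly one cell $\tau$, then deleting both is an \emph{elementary collapse}. Following~\cite{CB}, a point $p$ is \emph{simple} for $A$ if a sequence of elementary collapses turns $K(A\cup\{p\})$ into $K(A\setminus\{p\})$. In dimensions two and three this agrees with the classical definitions. Adding or deleting a simple point is a \emph{flip}. Two images are \emph{deformable} into each other if a finite sequence of flips turns one into the other.

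\subsection{Neighborhoods and isotopy}

A flip can turn a contact along a face into a contact at a corner, so it need not preserve the homeomorphism type of $|A|$. We therefore thicken $|A|$ slightly. Let $N(A)$ be the set of points at $\ell_\infty$-distance at most $1/4$ from $|A|$, and let $M(A)$ be $N(A)$ with its corners rounded. A formula for $M(A)$ is given in Definition~\ref{defn:model}.

A \emph{domain} is a closed subset of $\R^n$ that is a smooth $n$-dimensional submanifold with compact boundary. Two domains $M$ and $M'$ are \emph{isotopic} if there is a smooth family of diffeomorphisms $\varphi_t$ of $\R^n$, for $0\le t\le1$, with $\varphi_0$ the identity and $\varphi_1(M)=M'$.

\subsection{The converse problem}

In the plane, flips preserve the tree that records how the components of an image and of its complement surround one another. Rosenfeld, Kong, and Nakamura~\cite{RKN} proved the converse: images with the same tree are deformable into each other. See~\cite[Chapter 16]{KlR} for an account of this subject.

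No such tree can suffice in three dimensions. Flips also preserve the fundamental groups of the object and its complement~\cite{Kong} and the linking numbers of curves~\cite{FM}, and these invariants give only necessary conditions. Rosenfeld singled out the first case of the converse as the \emph{B-problem}: is every well-composed object without cavities or tunnels deformable into a single voxel? Here \emph{well-composed} means that the boundary of $|A|$ is a surface. Nakamura studied magnification by flips~\cite{Nak04} and has reported a positive solution of the B-problem (see the introduction of~\cite{Nak10}). We know of no earlier converse for general three-dimensional images, or in any higher dimension.

\subsection{Results}

Our main theorem shows that isotopy is the only obstruction. It also shows that a small family of flips, which we call \emph{pushes} (Definition~\ref{defn:push}), is as powerful as all flips together.

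\begin{thm}\label{thm:main}
For images $A,B\subseteq\Z^n$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $A$ is deformable into $B$.
\item $M(A)$ and $M(B)$ are isotopic.
\item A sequence of pushes turns $A$ into $B$.
\end{enumerate}
Moreover, every domain in $\R^n$ is isotopic to $M(A)$ for some image $A$.
\end{thm}

In three dimensions the criterion can be stated without any smoothing.

\begin{thm}\label{thm:three}
Images $A,B\subseteq \Z^3$ are deformable into each other if and only if an orientation-preserving homeomorphism of $\R^3$ carries $N(A)$ onto $N(B)$. A finite image $A\subseteq\Z^3$ is deformable into a single voxel if and only if $|A|$ is contractible.
\end{thm}

The second statement contains the B-problem. Its analogue in higher dimensions behaves very differently.

\begin{thm}\label{thm:high}
Call a finite image \emph{reducible} if it is deformable into a single voxel.
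\begin{enumerate}[label=(\alph*)]
\item Some finite $A\subseteq\Z^4$ has $|A|$ contractible but is not reducible.
\item The smooth four-dimensional Schoenflies conjecture holds if and only if every finite $A\subseteq\Z^4$ with $\partial N(A)$ homeomorphic to $S^3$ is reducible.
\item For $n\ge6$, a finite image $A$ is reducible if and only if $|A|$ is contractible and $\partial N(A)$ is simply connected.
\item For each $n\ge 6$, reducibility is undecidable. The number of flips needed to reduce a reducible image is not bounded by any computable function of its number of voxels.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:gray} extends the isotopy criterion to grayscale images.

\subsection{Related Work}

{\bf Magnification:} The idea of first magnifying an image by flips, in order to gain room, is due to Rosenfeld, Kong, and Nakamura~\cite{RKN} and was developed by Nakamura~\cite{Nak04}. Our Sweep Lemma is a version of it, and we include the short proof. Our contribution is the passage in both directions between magnified images and smooth isotopies.

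{\bf Lattice Moves and Isotopy:} Janse van Rensburg and Whittington~\cite{JW} showed that local moves connect any two lattice polygons of the same knot type. Related results for cubical knots, with subdivision allowed as a move, appear in~\cite{HVV}. Funar~\cite{Funar} followed an isotopy through its approximations in a fine lattice in order to compare cubulations of a manifold, and our Isotopy Lemma uses the same general plan.

{\bf Digitization:} Stelldinger, Latecki, and Siqueira~\cite{SLS} proved that the topology of a smooth three-dimensional object can be recovered from a fine sample, for instance from an isosurface based on trilinear interpolation. Our Reconstruction Lemma is a statement of this kind in every dimension.

{\bf Manifold-Preserving Moves:} Pach's animal problem asks whether a union of voxels homeomorphic to a $3$-ball can be reduced to one voxel with every intermediate union also homeomorphic to a ball. This requirement is stricter than ours, and our results do not settle that problem. Tancer~\cite{Tancer} discusses its status and shows that the reduction cannot always stay in the bounding box. A related Markov chain is studied in~\cite{BO}.

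\subsection{Discussion and Next Steps}

Our deformations use the whole lattice and may enlarge the image greatly. By Theorem~\ref{thm:high}(d) this is unavoidable in high dimensions. In three dimensions we do not know whether polynomially many flips suffice, even for contractible objects.

Two variants are not covered by our methods. The first fixes the number of voxels and exchanges neighboring black and white points, as in~\cite{BDHM}. The second allows several unordered labels and asks that the topology of the whole partition be preserved. In that setting our sweep runs into trouble, because inserting the union of two layers has no obvious counterpart.

\section{Proof Overview}

The \emph{digitization} of a set $M\subseteq\R^n$ at resolution $m$ is
\[
D_m(M)=\{p\in\Z^n : p/m\in M\}.
\]
If $M$ is a domain, then $D_m(M)$ is an image. Suppose $M(A)$ and $M(B)$ are isotopic. For a large odd $m$ we construct a sequence of flips in three stages:
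\[
A\ \longrightarrow\ D_{2m}(M(A))\ \longrightarrow\ D_{2m}(M(B))\ \longrightarrow\ B .
\]
Flips are reversible, so the third stage is the first stage for $B$ run backwards.

\subsection{Pushes and the sweep}

All our flips are justified by one criterion, in which any coordinate direction may serve as ``up.''

\begin{lem*}[Push Lemma, informal; see Lemma~\ref{lem:push}]
A voxel is simple if it rests on a voxel of the image, has nothing directly above it, and has no overhang in the layer above its neighbors.
\end{lem*}

The original image may be tightly packed, with very few simple points. However, where two consecutive layers are equal, there is enough freedom to rewrite one of them as a copy of its other neighbor. This moves the repetition by one step. Far from the object all layers are equal, so we can sweep a repetition inward and leave it anywhere we like. Repeated sweeps thicken and magnify the image. We then round its corners and arrive at $D_{2m}(M(A))$.

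\subsection{Following an isotopy}

At a fine resolution, the boundary of a moving domain is locally a graph over some coordinate hyperplane. Graphs have no overhangs. If time advances in short enough steps, the voxels that change during one step can therefore be pushed in any order.

\subsection{Invariance}

The domain $M(A)$ is a superlevel set of a smooth interpolation of the indicator function of $K(A)$. For each elementary collapse we deform this function explicitly, without creating a critical point at the relevant level. This gives the isotopy needed for the other direction of Theorem~\ref{thm:main}.

\section{Preliminary Lemmas}

A \emph{direction} is one of the $2n$ vectors $\pm e_i$. The \emph{block} around $p$ is $p+\{-1,0,1\}^n$. All distances are $\ell_\infty$-distances.

\subsection{The Push Lemma}

\begin{defn}\label{defn:push}
A point $p$ is \emph{pushable} for $A$ if there is a direction $e$ such that:
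\begin{itemize}
\item $p-e\in A$ and $p+e\notin A$;
\item for every $q\ne p$ in the block around $p$ with $(q-p)\cdot e=0$, if $q+e\in A$ then $q\in A$.
\end{itemize}
Adding or deleting a pushable point is a \emph{push}. We write $A\approx B$ if a finite sequence of pushes turns $A$ into $B$.
\end{defn}

These conditions do not depend on whether $p\in A$, so $\approx$ is an equivalence relation.

\begin{lem}[Push Lemma]\label{lem:push}
Every pushable point is simple.
\end{lem}
\begin{proof}
By symmetry, take $p=0$ and $e=e_n$. Let $L=K(A\setminus\{0\})$. The faces of $Q_0$ are $\sigma\times\{0\}$, $\sigma\times\{1\}$, and $\sigma\times[0,1]$, where $\sigma$ ranges over the faces of $[0,1]^{n-1}$. Since $-e\in A$, every $\sigma\times\{0\}$ is in $L$.

We claim that $\sigma\times\{1\}\in L$ if and only if $\sigma\times[0,1]\in L$. One direction holds because $L$ is a complex. For the other, suppose $\sigma\times\{1\}\subseteq Q_r$ with $r\in A\setminus\{0\}$. Then $r_n\in\{0,1\}$. If $r_n=0$, then $Q_r$ contains $\sigma\times[0,1]$. If $r_n=1$, then $r\neq e$ because $e\notin A$, so pushability gives $r-e\in A\setminus\{0\}$. The voxel $Q_{r-e}$ contains $\sigma\times[0,1]$, which proves the claim.

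The faces of $Q_0$ outside $L$ therefore come in pairs $(\sigma\times\{1\},\,\sigma\times[0,1])$. Delete these pairs in order of decreasing $\dim\sigma$. A cell containing $\sigma\times\{1\}\notin L$ is itself outside $L$, so it belongs to the pair of some $\sigma'\supseteq\sigma$. When the turn of $\sigma$ comes, all such pairs with $\sigma'\ne\sigma$ are gone. Each deletion is thus an elementary collapse.
\end{proof}

We say that $A$ is \emph{$e$-monotone} on a set $\Omega\subseteq\Z^n$ if $q+e\in A$ implies $q\in A$ whenever $q,q+e\in\Omega$.

\begin{cor}\label{cor:monotone}
If $A\cup\{p\}$ and $A\setminus\{p\}$ are both $e$-monotone on the block around $p$, then $p$ is pushable.
\end{cor}
\begin{proof}
Monotonicity of $A\cup\{p\}$ gives $p-e\in A$. Monotonicity of $A\setminus\{p\}$ gives $p+e\notin A$ and the second condition of Definition~\ref{defn:push}.
\end{proof}

\subsection{The smooth model and the Gradient Lemma}

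We identify each cell of the cubical lattice with its \emph{code}, which is twice its center and is a point of $\Z^n$. The cell with code $c$ is $\prod_i I_{c_i}$, where $I_{2k}=\{k\}$ and $I_{2k+1}=[k,k+1]$. If two codes differ by $e_i$, then the one whose $i$th coordinate is even is a face of the other. A complex is now a subset of $\Z^n$. In particular, $K(A)$ is itself an image.

Fix a smooth function $s:\R\to[0,1]$ with $s=0$ on $(-\infty,0]$, $s=1$ on $[1,\infty)$, $s'>0$ on $(0,1)$, and $s(1-x)=1-s(x)$. Let $\beta(x)=s(x+1)-s(x)$. The function $\beta$ is even, it is positive exactly on $(-1,1)$, and its integer translates sum to $1$. For $w:\Z^n\to\R$, define
\[
u_w(x)=\sum_{c\in\Z^n}w(c)\prod_{i=1}^n\beta(x_i-c_i).
\]
This is an average, with positive weights, of the values of $w$ on
\[
V(x)=\{c\in\Z^n : |x_i-c_i|<1\text{ for all }i\}.
\]
The set $V(x)$ is the vertex set of a unit cube whose dimension is the number of non-integer coordinates of $x$. For an integer $k$ with $k\le x_i\le k+1$, we have
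\begin{equation}\label{eq:deriv}
\partial_i u_w(x)=s'(x_i-k)\sum_{c\,:\,c_i=k}\bigl(w(c+e_i)-w(c)\bigr)\prod_{j\ne i}\beta(x_j-c_j).
\end{equation}
Call $w$ \emph{decreasing} if $w(c)\ge w(c')$ whenever $c$ is a face of $c'$. The indicator function of a complex $K$ is decreasing, and we write $u_K$ for its interpolation.

\begin{lem}[Gradient Lemma]\label{lem:gradient}
Let $w$ be decreasing, in any dimension $n\geq1$. On the slab $k\le x_i\le k+1$ we have $\partial_iu_w\le0$ if $k$ is even and $\partial_i u_w\ge0$ if $k$ is odd. If $\nabla u_w(x)=0$, then $w$ is constant on $V(x)$.
\end{lem}
\begin{proof}
The differences in~\eqref{eq:deriv} are all nonpositive if $k$ is even and all nonnegative if $k$ is odd. This proves the first claim. If $w$ is not constant on $V(x)$, then $w(c)\ne w(c+e_i)$ for some $c,c+e_i\in V(x)$. Then $c_i<x_i<c_i+1$, and the term of $c$ in~\eqref{eq:deriv} is nonzero. No cancellation is possible, so $\partial_iu_w(x)\ne0$.
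\end{proof}

In particular, $\nabla u_K(x)\ne0$ whenever $0<u_K(x)<1$. The following set is therefore a domain.

\begin{defn}\label{defn:model}
The \emph{smooth model} of an image $A$ is $M(A)=\{x : u_{K(A)}(2x)\ge1/2\}$.
\end{defn}

The next lemma confirms that $M(A)$ is a rounded copy of $N(A)$. It is used only for Theorems~\ref{thm:three} and~\ref{thm:high}.

\begin{lem}\label{lem:compare}
An orientation-preserving homeomorphism of $\R^n$ carries $M(A)$ onto $N(A)$. Both sets are homotopy equivalent to $|A|$.
\end{lem}
\begin{proof}
Let $K=K(A)$ and $u=u_K$, and let $\rho(x)$ be the distance from $x$ to $2|A|$. After scaling by $2$, we must compare $\{u\ge1/2\}$ with $\{\rho\le1/2\}$. If a doubled cell is at distance less than $1$ from $x$, then some face of it with code in $V(x)$ is at the same distance. Hence $\rho(x)\geq1$ if $K\cap V(x)$ is empty, and otherwise
\begin{equation}\label{eq:dist}
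\rho(x)=\min_{c\in K\cap V(x)}\ \max_{i\,:\,c_i\text{ even}}|x_i-c_i|,
\end{equation}
where an empty maximum is $0$. The set $V(x)$ has a largest and a smallest cell, and $\rho(x)=0$ if the largest is in $K$. So the two sets agree outside the bounded open set $U=\{0<u<1\}$.

Consider the flow $\dot x_i=-\sin(\pi x_i)$, which moves each non-integer coordinate toward the nearest even integer. It preserves $V(x)$ and hence $U$. A trajectory in $U$ runs from the largest cell of $V(x)$, which is not in $K$, to the smallest, which is. Along it, $u$ increases from $0$ to $1$ with positive derivative, by Lemma~\ref{lem:gradient}. Each maximum in~\eqref{eq:dist} involves a non-integer coordinate of $x$, so $\rho$ decreases strictly from $1$ to $0$.

The flow thus identifies $U$ with $\Sigma\times\R$, where $\Sigma=\{u=1/2\}$ is compact. The two sets become $\{(y,t):t\ge0\}$ and $\{(y,t):t\ge g(y)\}$ for a continuous function $g$. Sliding along the trajectories, with no motion for large $|t|$, gives the required homeomorphism.

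For the last claim, let $r:\R\to\R$ send each interval $[k-\frac14,k+\frac14]$ to the integer $k$ and be linear in between. Applied in every coordinate, $r$ maps $N(A)$ onto $|A|$. The straight-line homotopy from the identity to this map keeps each of $N(A)$ and $|A|$ inside itself. So the inclusion of $|A|$ in $N(A)$ is a homotopy equivalence.
\end{proof}

\subsection{Regular families}

A \emph{regular family} is a smooth function $(x,t)\mapsto f_t(x)$ on $\R^n\times[0,1]$ whose zero set is compact and which satisfies $\nabla f_t(x)\ne0$ at every zero. The following fact is standard.

\begin{lem}\label{lem:family}
Domains $M$ and $M'$ are isotopic if and only if there is a regular family with $M=\{f_0\ge0\}$ and $M'=\{f_1\ge0\}$.
\end{lem}
\begin{proof}
Given an isotopy, write $M=\{f\ge0\}$ with $0$ a regular value of $f$, and put $f_t=f\circ\varphi_t^{-1}$. Conversely, given a regular family, consider the vector field $-\eta\,(\partial_tf_t)\nabla f_t/\|\nabla f_t\|_2^2$. Here $\eta$ is a smooth cutoff that equals $1$ near the zero set and has compact support on which $\nabla f_t\neq0$. Near the zero set, $f_t$ is constant along trajectories. The flow therefore preserves the sign of $f_t$ and carries $M$ onto $M'$.
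\end{proof}

\section{From an Isotopy to a Deformation}\label{sec:deform}

\subsection{Making room: the Sweep Lemma}

Fix a coordinate axis. The \emph{layers} of an image $A$ are its slices $A_j\subseteq\Z^{n-1}$ perpendicular to this axis, indexed by $j\in\Z$. Either all but finitely many layers are empty, or all but finitely many are full.

\begin{lem}\label{lem:layer}
Suppose three images differ only in one layer, and that this layer and its two neighbors read
\[
(X,\,Y,\,Y),\qquad (X,\,X\cup Y,\,Y),\qquad (X,\,X,\,Y),
\]
respectively. Then the three images are related by pushes.
\end{lem}
\begin{proof}
Let $e$ point from the first of the three layers to the third. Starting from $(X,Y,Y)$, add the finitely many points of $X\setminus Y$ to the middle layer, in any order. Each added point $p$ has $p-e$ in the image and $p+e$ outside it. The middle layer always contains $Y$, which is the second condition of Definition~\ref{defn:push}. So the first image is related to the second. By reflection, so is the third.
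\end{proof}

\begin{lem}[Sweep Lemma]\label{lem:sweep}
Each of the following operations can be carried out by pushes: repeating a layer, inserting the union of two consecutive layers between them, and translating the image by a lattice vector.
\end{lem}
\begin{proof}
Let $A^{(k)}$ be $A$ with layer $k$ repeated. Its $j$th layer is $A_j$ for $j\le k$ and $A_{j-1}$ for $j>k$. The images $A^{(k+1)}$ and $A^{(k)}$ differ only in layer $k+1$. Around that layer they read $(A_k,A_{k+1},A_{k+1})$ and $(A_k,A_k,A_{k+1})$. By Lemma~\ref{lem:layer} they are related by pushes, both to each other and to the image with $A_k\cup A_{k+1}$ inserted.

For large $k$ we have $A^{(k)}=A$. Decreasing $k$ one step at a time gives the first two operations. For very negative $k$, the image $A^{(k)}$ is $A$ translated by one unit along the axis. This gives the third.
\end{proof}

For odd $m$ and an image $Z$, let $Z^{[m]}$ be the set of $p\in\Z^n$ such that the lattice point nearest to $p/m$ is in $Z$. This is $Z$ magnified by a factor of $m$.

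\begin{cor}\label{cor:magnify}
For every image $A$ and every odd $m\ge1$, we have $A\approx K(A)^{[m]}$.
\end{cor}
\begin{proof}
Along one axis, insert a union between every two consecutive layers. Translate so that layer $2j+1$ is $A_j$ and layer $2j$ is $A_{j-1}\cup A_j$. Only finitely many insertions are needed, since distant layers are all equal. Now do the same along each remaining axis. A point $c$ belongs to the result exactly when some $p\in A$ has $|2p_i+1-c_i|\le1$ for all $i$. This says that $c$ is the code of a face of $Q_p$, so the result is $K(A)$. Finally, replace every layer by $m$ copies of itself along each axis, and translate.
\end{proof}

\subsection{Rounding the corners}

\begin{lem}[Rounding Lemma]\label{lem:round}
For every image $A$ and every odd $m\geq1$, we have $A\approx D_{2m}(M(A))$.
\end{lem}
\begin{proof}
Let $K=K(A)$, let $X=K^{[m]}$, and let
\[
Y=D_{2m}(M(A))=\{p:u_K(p/m)\ge1/2\}.
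\]
By Corollary~\ref{cor:magnify} it suffices to show that $X\approx X\cup Y\approx Y$. Define the \emph{height} of $p$ as $h(p)=\sum_i\operatorname{dist}(p_i,2m\Z)$.

The images $X$ and $Y$ differ at finitely many points, and they agree on $m\Z^n$. If they differ at $p$, then there are $i$ and $k$ with $km<p_i<(k+1)m$. Let $e=e_i$ if $k$ is even and $e=-e_i$ if $k$ is odd. The slab $km\le q_i\le(k+1)m$ contains the block around $p$. On this slab:
\begin{itemize}
\item $X$ is $e$-monotone, because $K$ is closed under taking faces;
\item $Y$ is $e$-monotone, by Lemma~\ref{lem:gradient};
\item a step in direction $e$ increases $h$ by $1$.
\end{itemize}

Add the points of $Y\setminus X$ to $X$ in order of increasing height, breaking ties arbitrarily. We claim that every intermediate image is $e$-monotone on the slab. Suppose $q$ and $q+e$ lie in the slab and $q+e$ is present. If $q+e\in X$, then $q\in X$. Otherwise $q+e$ is a point of $Y$ that has been added. Then $q$ is a point of $Y$ of smaller height, so it is present too. This proves the claim.

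By Corollary~\ref{cor:monotone}, the addition of $p$ is a push. Thus $X\approx X\cup Y$. The same argument with $X$ and $Y$ exchanged gives $Y\approx X\cup Y$.
\end{proof}

\subsection{The Isotopy Lemma}

\begin{lem}[Isotopy Lemma]\label{lem:isotopy}
If $M$ and $M'$ are isotopic domains, then $D_m(M)\approx D_m(M')$ for all sufficiently large $m$.
\end{lem}
\begin{proof}
Take a regular family $f_t$ as in Lemma~\ref{lem:family}. By compactness there is $\delta>0$ such that every zero $(x,t)$ has a direction $e$ with $\partial_ef_t(x)\le-2\delta$. Let $C\subseteq\R^n$ be a compact set containing all points within distance $1$ of any such $x$. By uniform continuity, for all large $m$ and every zero $(x,t)$,
\begin{equation}\label{eq:slope}
\partial_ef_t\le-\delta\quad\text{on the cube of radius $1/m$ around $x$.}
\end{equation}
Fix such an $m$. Divide $[0,1]$ into intervals so short that $|f_t-f_{t'}|<\delta/(2m)$ on $C$ whenever $t$ and $t'$ lie in the same interval. Let $[a,b]$ be one of them, and let $X$ and $Y$ be the digitizations of $\{f_a\ge0\}$ and $\{f_b\ge0\}$ at resolution $m$. It suffices to show that $X\approx Y$.

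Suppose $X$ and $Y$ differ at $p$. Then $f_t(p/m)=0$ for some $t\in[a,b]$, so there are only finitely many such $p$. Let $e$ be the direction belonging to this zero. Let $q$ and $q+e$ lie in the block around $p$, with $q+e\in X\cup Y$. Then $f_t((q+e)/m)>-\delta/(2m)$, and~\eqref{eq:slope} gives
\[
f_t(q/m)\ \ge\ f_t\bigl((q+e)/m\bigr)+\frac{\delta}{m}\ >\ \frac{\delta}{2m}.
\]
Hence $q\in X\cap Y$. It follows that every image between $X\cap Y$ and $X\cup Y$ is $e$-monotone on the block around $p$. By Corollary~\ref{cor:monotone}, the point $p$ is pushable for all these images. We may therefore pass from each of $X$ and $Y$ to $X\cup Y$ by adding the missing points in any order.
\end{proof}

\section{From a Deformation to an Isotopy}

\subsection{The Collapse Lemma}

\begin{lem}[Collapse Lemma]\label{lem:collapse}
If $B$ is obtained from $A$ by a flip, then $M(A)$ and $M(B)$ are isotopic.
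\end{lem}
\begin{proof}
Let a complex $L$ be obtained from a finite or cofinite complex $K$ by one elementary collapse, which deletes $\sigma\subset\tau$. We construct a smooth family $F_t$ from $u_K$ to $u_L$, independent of $t$ outside a bounded set, such that
\begin{equation}\label{eq:goal}
u_L\le F_t\le u_K,\qquad\text{and}\qquad \nabla F_t\ne0\ \text{ wherever }\ 0<F_t<1 .
\end{equation}
Then $F_t-1/2$ is a regular family, and the lemma follows by applying Lemma~\ref{lem:family} to each collapse in turn.

The construction of $u_K$ commutes with permutations and reflections of the coordinates, and with translations by even vectors. We may therefore assume the codes are $\tau=(a,1)$ and $\sigma=(a,2)$ with $a\in\Z^{n-1}$. Then $(a,0)\in L$, since it is a face of $\tau$. Also $(a,3)\notin K$, since it properly contains $\sigma$. Writing $x=(y,z)$ with $z\in\R$, we have $u_K-u_L=b(y)\gamma(z)$, where
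\[
b(y)=\prod_{i<n}\beta(y_i-a_i),\qquad \gamma(z)=s(z)-s(z-2).
\]
Both functions are nonnegative, and $\gamma$ is positive exactly on $(0,3)$. Put
\[
\chi_t(z)=1-s(z-3+4t),\qquad F_t(y,z)=u_L(y,z)+\chi_t(z)\,b(y)\,\gamma(z).
\]
Then $F_0=u_K$, $F_1=u_L$, and $u_L\le F_t\le u_K$.

If $b(y)\gamma(z)=0$, then the gradient of $b\gamma$ vanishes at $(y,z)$. If $\chi_t(z)\in\{0,1\}$, then $\chi_t'(z)=0$. In either case $F_t$ has the same value and gradient at $(y,z)$ as $u_L$ or $u_K$, and Lemma~\ref{lem:gradient} applies. So assume $b(y)>0$, $0<z<3$, and $0<\chi_t(z)<1$. In particular $\chi_t'(z)<0$.

\underline{\it Case 1: $y=a$.} For $0<z<3$ we have $F_t(a,z)=1-s(z)+\chi_t(z)\gamma(z)$. Therefore
\[
\partial_zF_t(a,z)=-\bigl(1-\chi_t(z)\bigr)s'(z)-\chi_t(z)s'(z-2)+\chi_t'(z)\gamma(z)<0 .
\]

\underline{\it Case 2: $y\ne a$.} Keep $z$ fixed. For $d\in\Z^{n-1}$, let
\[
w_K(d)=\sum_{j\,:\,(d,j)\in K}\beta(z-j),
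\]
and define $w_L$ in the same way. Both functions are decreasing, and so is $w=\chi_t(z)w_K+(1-\chi_t(z))w_L$. The function $F_t(\cdot,z)$ is the interpolation $u_w$ on $\R^{n-1}$. The three weight functions agree away from $a$, while $w_L(a)<w(a)<w_K(a)$.

Since $b(y)>0$ and $y\ne a$, the set $V(y)$ contains $a$ and a neighbor $d=a\pm e_i$. If $d$ is a face of $a$, then $w(d)=w_K(d)\ge w_K(a)>w(a)$. If $a$ is a face of $d$, then $w(d)=w_L(d)\le w_L(a)<w(a)$. So $w$ is not constant on $V(y)$, and Lemma~\ref{lem:gradient} gives $\nabla u_w(y)\ne0$.

In both cases $\nabla F_t\ne0$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{The Reconstruction Lemma}

We next show that every isotopy class is represented by an image.

\begin{lem}[Reconstruction Lemma]\label{lem:reconstruct}
Let $M=\{f\ge0\}$ be a domain, where $f$ is smooth and $0$ is a regular value of $f$. Suppose that for each $y\in\partial M$ there is a direction $e$ with $\partial_ef<0$ on the cube of radius $4/m$ around $y$. Then $M(D_m(M))$ is isotopic to $M$. The hypothesis holds for all sufficiently large $m$.
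\end{lem}
\begin{proof}
The last claim follows from compactness of $\partial M$. Let $A=D_m(M)$, $K=K(A)$, and $g(x)=u_K(2mx)-1/2$. The domain $\{g\ge0\}$ is $M(A)$ scaled by $1/m$, so it is isotopic to $M(A)$. We show that $f_t=(1-t)f+tg$ is a regular family.

Fix $x$, and let $C$ be the cube of radius $2/m$ around it. The value and gradient of $g$ at $x$ depend only on the codes within distance $1$ of $2mx$. Every voxel $Q_p$ containing one of these cells has $p/m\in C$.

If $C$ misses $\partial M$, then $f$ has constant sign on $C$, and $g(x)=\pm1/2$ has the same sign. Thus $f_t(x)\ne0$. In particular the zero set of the family is compact.

If $C$ meets $\partial M$, then $\partial_ef<0$ on $C$ for some direction $e$. So $A$ is $e$-monotone on $\{p:p/m\in C\}$. Let $c$ and $c+e$ be codes within distance $1$ of $2mx$, with $c+e\in K$. Choose $p\in A$ such that $Q_p$ contains the cell $c+e$. Either $Q_p$ also contains the cell $c$, or $Q_{p-e}$ does, and in the latter case $p-e\in A$ by monotonicity. Hence $c\in K$. Equation~\eqref{eq:deriv} now gives $\partial_eg(x)\le0$, so $\partial_ef_t(x)<0$ for $t<1$. For $t=1$, the gradient is nonzero at every zero by Lemma~\ref{lem:gradient}.
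\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:push} shows that (c) implies (a), and Lemma~\ref{lem:collapse} shows that (a) implies (b). If (b) holds, then for a sufficiently large odd $m$, Lemmas~\ref{lem:round} and~\ref{lem:isotopy} give
\[
A\approx D_{2m}(M(A))\approx D_{2m}(M(B))\approx B,
\]
which is (c). The final statement is Lemma~\ref{lem:reconstruct}.
\end{proof}

The same proof handles several gray levels at once. A \emph{grayscale image} with values $0,\dots,k$ is described by its threshold sets, a chain of images $A^1\supseteq\dots\supseteq A^k$. Following~\cite{BEC}, a flip changes one value by $1$ at a point that is simple for the affected threshold set. Define
\[
M^j(A)=\{x:u_{K(A^j)}(2x)\ge\theta_j\},\qquad\theta_j=j/(k+1).
\]
These domains are nested and have disjoint boundaries.

\begin{thm}\label{thm:gray}
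Grayscale images $A$ and $B$ are related by flips if and only if a single isotopy carries $M^j(A)$ onto $M^j(B)$ for every $j$.
\end{thm}
\begin{proof}
Suppose such an isotopy exists. Lemma~\ref{lem:round} holds, with the same proof, for any threshold in $(0,1)$ in place of $1/2$. Run the constructions of Section~\ref{sec:deform} on all levels, using the same layer operations, the same $m$, and the same time intervals. Every stage joins two chains $(X^j)$ and $(Y^j)$ by enlarging each of them to $(X^j\cup Y^j)$. Perform these additions for $j=1$ first, then for $j=2$, and so on. The sets stay nested throughout, so every addition is a grayscale flip.

Conversely, consider a flip at level $j$. By~\eqref{eq:goal}, the families $F_t$ in Lemma~\ref{lem:collapse} have $\theta_j$ as a regular value. They also satisfy $F_t\ge u_{K(A^i)}$ for $i>j$ and $F_t\le u_{K(A^i)}$ for $i<j$. So the moving boundary $\{x:F_t(2x)=\theta_j\}$ never meets $\partial M^i(A)$ for $i\ne j$. Choose the cutoff in Lemma~\ref{lem:family} to vanish near these other boundaries. The resulting isotopy preserves each $M^i(A)$ with $i\neq j$.
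\end{proof}

\section{Reducibility and the Number of Flips}

We now translate known theorems about manifolds into statements about images. We use the following results.
\begin{enumerate}[label=(\Roman*)]
\item\label{f:disc} Every orientation-preserving diffeomorphism of $\R^n$ is smoothly isotopic to the identity. Any two smoothly embedded closed $n$-balls in $\R^n$ are isotopic~\cite[Chapter 8]{Hirsch}.
\item\label{f:smooth} If an orientation-preserving homeomorphism of $\R^3$ carries one domain onto another, then so does an orientation-preserving diffeomorphism. Homeomorphic smooth $3$-manifolds are diffeomorphic. These are consequences of the smoothing theorems in dimension at most three~\cite{Munkres}.
\item\label{f:alex} A smoothly embedded $(n-1)$-sphere in $\R^n$ bounds a smooth ball if $n=3$~\cite{Alexander} or $n\ge6$~\cite[\S9]{Milnor}. The same assertion for $n=4$ is the smooth Schoenflies conjecture.
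\item\label{f:smale} For $n\ge6$, a compact contractible smooth $n$-manifold with simply connected boundary is diffeomorphic to a ball~\cite[\S9]{Milnor}.
\item\label{f:mazur} There is a compact contractible domain in $\R^4$ whose boundary is not simply connected~\cite{Mazur}.
\item\label{f:novikov} For $n\ge6$, no algorithm decides whether a compact nonsingular hypersurface in $\R^n$, given as the zero set of a polynomial with real algebraic coefficients, is diffeomorphic to $S^{n-1}$. This is Novikov's theorem in the form given by Nabutovsky~\cite{Nab1,Nab2}.
\end{enumerate}

\begin{lem}\label{lem:ball}
A finite image $A$ is reducible if and only if $M(A)$ is diffeomorphic to a closed ball.
\end{lem}
\begin{proof}
For the image $\{0\}$ we have $u_{K(\{0\})}(x)=\prod_i\psi(x_i)$, where $\psi(x)=s(x+1)-s(x-2)$. The function $\psi$ equals $1$ on $[0,2]$ and is nonincreasing in $|x-1|$. So each term $(x_i-1)\,\partial_iu_{K(\{0\})}(x)$ is nonpositive, and it is negative whenever the derivative is nonzero. Hence $M(\{0\})$ is star-shaped, with boundary transverse to the rays from its center, and so it is a smooth ball. Now apply Theorem~\ref{thm:main} and~\ref{f:disc}.
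\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:compare}, we may replace $N(A)$ and $N(B)$ by $M(A)$ and $M(B)$. By~\ref{f:disc} and~\ref{f:smooth}, these are related by an orientation-preserving homeomorphism exactly when they are isotopic. The first statement now follows from Theorem~\ref{thm:main}.

If $A$ is finite and $|A|$ is contractible, then $M(A)$ is a compact contractible $3$-manifold. By duality its boundary has the homology of $S^2$, and so is a sphere. By~\ref{f:alex} and Lemma~\ref{lem:ball}, the image $A$ is reducible. The converse holds because collapses preserve homotopy type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
(a) By Theorem~\ref{thm:main}, the domain in~\ref{f:mazur} is isotopic to some $M(A)$. The image $A$ is finite because the domain is compact. By Lemma~\ref{lem:compare}, $|A|$ is contractible, and by Lemma~\ref{lem:ball}, $A$ is not reducible.

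(b) Suppose the conjecture holds, $A$ is finite, and $\partial N(A)$ is homeomorphic to $S^3$. By Lemma~\ref{lem:compare} and~\ref{f:smooth}, $\partial M(A)$ is diffeomorphic to $S^3$. So $M(A)$ is a ball, and $A$ is reducible. Conversely, suppose all such images are reducible. The compact region bounded by a smooth $3$-sphere in $\R^4$ is isotopic to $M(A)$ for one of these images $A$. By Lemma~\ref{lem:ball} it is a ball.

(c) This follows from~\ref{f:smale} and Lemmas~\ref{lem:compare} and~\ref{lem:ball}.

(d) Take a polynomial $f$ as in~\ref{f:novikov}, with its sign chosen so that $M=\{f\ge0\}$ is compact. For each $m$, the hypothesis of Lemma~\ref{lem:reconstruct} is a first-order statement about real numbers, so it can be tested by Tarski's algorithm. We can therefore find an $m$ that satisfies it, find a box containing $M$, and compute $A=D_m(M)$. By~\ref{f:alex} and Lemmas~\ref{lem:reconstruct} and~\ref{lem:ball}, the image $A$ is reducible exactly when $\{f=0\}$ is diffeomorphic to a sphere. Hence reducibility is undecidable.

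Finally, a finite image has finitely many simple points, because the voxel of each must touch $|A|$, and they can be listed. A computable bound on the number of flips would thus allow reducibility to be decided by exhaustive search. So no such bound exists.
\end{proof}

\end{document}
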